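\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\h}{\mathtt{h}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\slt}{\mathfrak{sl}_2}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}

\begin{document}
\title[Normal forms for simple torsion free $\slt$-modules]
{Normal forms and bases for all simple
$\C\lbrack\h\rbrack$-torsion free $\slt$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
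We classify the simple $\slt$-modules on which the Cartan subalgebra acts
without torsion, in every rank and with no assumption of gradability.
Each module is described by a rational matrix in normal form, the remaining
symmetry is the centralizer of a family of Jordan matrices, and simplicity is
decided by a finite test. We write down a basis of every such module.
In rank two the classification becomes a list without repetitions.
\end{abstract}

\maketitle

\section{Introduction and summary of the results}\label{s1}

\subsection{Background}

A simple module over the complex Lie algebra
$\slt=\langle\mathtt{e},\mathtt{f},\h\rangle$ is either a weight module or
torsion free of finite rank over $\C[\h]$. The modules of the first kind form
a classical list, see \cite{Ma}. Block \cite{Bl} matched those of the second
kind with the similarity classes of irreducible elements in a skew Laurent
polynomial algebra $R$. His theorem does not say which elements are
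irreducible, how to choose one in each class, or what the modules look like.

These questions were answered in rank one by Grantcharov, K\v{r}i\v{z}ka and
Mazorchuk \cite{GKM}. Mazorchuk and Xu \cite{MX} extended the answer to modules
of rank $n$ graded by the cyclic group of order $n$, which correspond to the
elements $x^n-\beta$. Without the grading they obtained partial results in rank
two. For modules that are free over $\C[\h]$, simple examples of all ranks
are given in \cite{PT,LN}, and the simple ones of rank two and of scalar type
are classified in \cite{GNZ1}. In \cite{GNZ2}, free modules of any rank are
described by polynomial matrices, up to a twisted action of the infinite
dimensional group $\GL_n(\C[\h])$.

\subsection{Results}

We remove the grading hypothesis from both main theorems of \cite{MX}.
Fix the value $\vartheta$ of the Casimir element
$(\h+1)^2+4\mathtt{f}\mathtt{e}$ and put $u=\frac14(\vartheta-(\h+1)^2)$.
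Choose a strip $\Omega=\{\lambda\in\C:\omega\le\re\lambda<\omega+2\}$ to the
right of the roots of $u$, and let $\sigma$ be the substitution
$\h\mapsto\h-2$. For $A\in\GL_n(\C(\h))$, the formulae
\[
\mathtt{e}\cdot v=A\sigma(v),\qquad \mathtt{f}\cdot v=u\,\sigma^{-1}(A^{-1}v)
\]
turn $\C(\h)^n$ into an $\slt$-module. Let $S(A)$ be the submodule generated by
$\C[\h]^n$.

We call $A$ {\em normal} if all poles of $A$ and $A^{-1}$ lie in $\Omega$ and
the first few terms of $A$ at infinity have the shape prescribed in
Subsection~\ref{s2.4}. The shape depends on a {\em type}, which is a finite
family of Jordan matrices $Z_g$ labeled by certain Puiseux series $g$, and on
$n$ integers. These data determine real numbers $d_1\le\dots\le d_n$.
A {\em normal form} is a normal matrix together with finitely many coefficients
of a formal change of basis at infinity. The first result combines
Theorem~\ref{thm-main} and Corollary~\ref{cor-sl2}.

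{\bf Theorem A.} {\em Let $n$ be any positive integer.
\begin{enumerate}[$($a$)$]
\item Every simple torsion free $\slt$-module of rank $n$ with central
character $\vartheta$ is isomorphic to $S(A)$, for a normal matrix $A$.
\item For normal $A$, the module $S(A)$ is simple if and only if
$\det(v,\mathtt{e}v,\dots,\mathtt{e}^{n-1}v)\ne0$ for all non-zero
$v\in\C[\h]^n$ with $\deg v_i\le B(A)-d_i$. The number $B(A)$ is given
by \eqref{eq-B}.
\item The type is an invariant of the module. The simple modules of a given
type are in bijection with the orbits of the centralizer of the $Z_g$ on the
normal forms which pass the test in $($b$)$. If every $Z_g$ has simple
eigenvalues, then $S(A)\cong S(A')$ if and only if the normal matrices $A$ and
$A'$ are conjugate by a constant diagonal matrix.
\end{enumerate}}

All modules of \cite{GKM,MX} fall under the last sentence, see
Example~\ref{ex-graded}. From Theorem~A we derive a canonical representative of
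each of Block's similarity classes (Corollary~\ref{cor-can}). In rank two we
obtain three explicit families of matrices in which each simple module occurs
exactly once (Theorem~\ref{thm-two}).

To describe the modules themselves, use the Smith normal form to choose a basis
$w_1,\dots,w_n$ of $\C[\h]^n$ such that the vectors $\frac{a_i}{b_i}w_i$ form a
basis of $A\,\C[\h]^n$, where $a_i,b_i$ are coprime monic polynomials. Put
$a_{i,k}=a_i/\gcd(a_i,\sigma(u)\cdots\sigma^k(u))$.
The second result is Theorem~\ref{thm-basis}.

{\bf Theorem B.} {\em If all poles of $A^{\pm1}$ lie in $\Omega$, then $S(A)$
has the $\C$-basis
\[
\h^jw_i\ \ (j\ge0),\quad
\mathtt{e}^k\tfrac{\h^j}{b_i}w_i\ \ (k\ge0,\ 0\le j<\deg b_i),\quad
\mathtt{f}^k\h^jw_i\ \ (k\ge1,\ 0\le j<\deg a_{i,k}).
\]}

This also singles out the $\C[\h]$-free simple modules of every rank
(Corollary~\ref{cor-free}). In rank two it completes the classification begun
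in \cite{GNZ1}.

Theorem~A is less combinatorial than the graded classification. Simplicity is
a finite determinantal condition, and the canonical representative comes from
a finite procedure, not from a closed formula. Some loss of this kind has to be
expected: by Example~\ref{ex-wild}, the problem in rank $n$ contains that of
irreducible pairs of $n\times n$ matrices up to simultaneous conjugation.

\subsection{Methods}

We regard an $R$-module as a system of difference equations and attach two
canonical objects to it. One is a $\C[\h]$-lattice whose singularities lie in
$\Omega$. The other is a degree function, which comes from the formal
classification of difference systems at infinity \cite{Tu,Pr,PS}. The normal
form is the echelon basis of the lattice with respect to the degree function.

Several ingredients are borrowed. The local lattices far to the left and far to
the right appear in \cite{vH,HC}, and $S(A)$ is an analogue of the intermediate
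extension of \cite{HC}. Integral bases that are normalized at infinity are used
in symbolic summation \cite{CDKW}. Elements of minimal growth in such bases are
used in \cite{IH} to simplify differential operators. Our degree function
imitates the Deligne--Malgrange lattice, our echelon bases are Popov forms
\cite{Po}, and $B(A)$ comes from the Fuchs relation, as do the bounds in
\cite{vH}. Corollary~\ref{cor-can} is in the spirit of Belitskii's algorithm
\cite{Se}. What we add is the combination of these tools into a normal form
with controlled ambiguity for all modules, and its consequences.

\subsection{Structure}

Section~\ref{s2} classifies $R$-modules. Section~\ref{s3} passes to $\slt$ and
constructs the bases. Section~\ref{s4} records the same results for the first
Weyl algebra.

\section{Modules over the algebra $R$}\label{s2}

\subsection{Setup}

Let $\Bbbk=\C(\h)$ and $R=\Bbbk[x,x^{-1},\sigma]$, so that $xf=\sigma(f)x$ for
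$f\in\Bbbk$. All $R$-modules are assumed to be finite dimensional over $\Bbbk$.
This includes the simple ones, since $R$ is Euclidean and is not a division
ring. For $A\in\GL_n(\Bbbk)$, let $M(A)$ be $\Bbbk^n$ with $xv=A\sigma(v)$.
A change of basis $T$ replaces $A$ by $T^{-1}A\sigma(T)$.

Fix $\omega\in\mathbb{R}$ and the corresponding strip $\Omega$. We say that $A$
is a {\em strip matrix} if all poles of $A$ and $A^{-1}$ in $\C$ belong to
$\Omega$.

\subsection{The strip lattice}

A {\em lattice} in an $R$-module $M$ is the $\C[\h]$-span of a $\Bbbk$-basis.
For a $\C[\h]$-submodule $P\subset M$, let $P_\lambda\subset M$ be its
localization at $\lambda\in\C$. Then $P=\bigcap_\lambda P_\lambda$ and
$(xP)_\lambda=xP_{\lambda-2}$. A lattice $L$ is a {\em strip lattice} if
$(xL)_\lambda=L_\lambda$ for all $\lambda\notin\Omega$, that is, if $x$ acts in
a basis of $L$ by a strip matrix. Equivalently, for all $k\ge0$,
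\begin{equation}\label{eq-strip}
L_\lambda=x^{-k}L_{\lambda+2k}\ \text{ if }\re\lambda\ge\omega,\qquad
L_\lambda=x^{k}L_{\lambda-2k}\ \text{ if }\re\lambda<\omega.
\end{equation}

\begin{lemma}\label{lem-strip}
Every $R$-module $M$ has a unique strip lattice $L$. The strip lattice of a
submodule $M'$ is $L\cap M'$.
\end{lemma}

\begin{proof}
Take any lattice $L'$. The set $\Sigma$ of points where $xL'$ and $L'$ differ
is finite. Put $L'$ in place of $L$ on the right hand sides of
\eqref{eq-strip}. For large $k$, the result does not depend on $k$; call it
$L_\lambda$. It equals $L'_\lambda$ unless $\lambda$ lies between the line
$\re=\omega$ and a point of $\Sigma\cap(\lambda+2\Z)$, which excludes finitely
many $\lambda$. Hence the $L_\lambda$ are the localizations of a lattice $L$,
and $L$ satisfies \eqref{eq-strip}. Any strip lattice agrees with $L'$ at
almost all points, so \eqref{eq-strip} forces it to be $L$. The last claim
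holds because $xM'=M'$ and localization commutes with finite intersections.
\end{proof}

\subsection{Types at infinity}

Put $\K_p=\C((\h^{-1/p}))$ and $\K=\K_1$, with
$\sigma(\h^\alpha)=\h^\alpha(1-2/\h)^\alpha$. The degree of a series is its
largest exponent, the degree of a matrix is the largest degree of an entry, and
$O(\h^\alpha)$ stands for anything of degree at most $\alpha$. A {\em formal
module} is a finite dimensional $\K$-space with a bijective $\sigma$-semilinear
operator $x$. An $R$-module $M$ gives the formal module $\K\otimes_\Bbbk M$.

A {\em symbol} is a series
\[
g=c\,\h^{s}\exp\Big(\sum_{0<\alpha<1}c_\alpha\h^{-\alpha}\Big),
\qquad c\in\C^\times,\ s\in\mathbb{Q},\ c_\alpha\in\C,
\]
where the sum is over finitely many rational $\alpha$. Symbols form a group.
Let $p(g)$ be the least $p$ with $g\in\K_p$. Then $g$ has exactly $p(g)$
conjugates over $\K$, and they are all symbols. Given a symbol $g\in\K_p$ and
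an operator $Z$ on a finite dimensional complex space $W$, let $E_p(g,Z)$ be
$\K_p\otimes W$ with
\begin{equation}\label{eq-E}
x(\h^\alpha w)=g\,\h^\alpha(1-2/\h)^{\alpha+Z}w,\qquad
\alpha\in\tfrac1p\Z,\ w\in W.
\end{equation}
If $w\ne0$ lies in the generalized $z$-eigenspace of $Z$, we say that
$\h^\alpha w$ has {\em exponent} $\alpha+z$ and {\em degree} $\alpha+\re z$.
The degree of an arbitrary vector, also in a direct sum of such modules, is the
largest degree of its terms. The degree of a linear map $X$ is
$\max_{v\neq0}(\deg Xv-\deg v)$.

We use the following theorem of Turrittin and Praagman, see \cite{Tu,Pr},
\cite[Chapter~6]{PS} or \cite[Theorem~3.3]{Sh}: {\em for every formal module
$V$ there is $p$ such that $\K_p\otimes_\K V$ is a direct sum of modules of the
form $E_p(g,Z)$.}

\begin{lemma}\label{lem-block}
Consider the operator $x-1$ on $E_p(g,Z)$.
\begin{enumerate}[$($a$)$]
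\item If $g\ne1$, it is bijective and adds $\deg(g-1)>-1$ to all degrees.
\item If $g=1$, its kernel is spanned by the $\h^\alpha w$ with
$(\alpha+Z)w=0$. It maps the vectors of degree $<0$ bijectively onto those of
degree $<-1$, lowering degrees by exactly $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $Z$ has one eigenvalue. If $g\ne1$, then
$\deg(g-1)>\max(\deg g,0)-1$. So, by \eqref{eq-E}, the operator $x-1$ is
multiplication by $g-1$ up to terms of lower degree, and (a) follows by
successive approximation. If $g=1$, the dominant part of $x-1$ is
$\h^\alpha w\mapsto-2\h^{\alpha-1}(\alpha+Z)w$, which is invertible in negative
degrees. The top term of an invariant vector is killed by $\alpha+Z$ and is
therefore invariant itself. This gives (b).
\end{proof}

Fix one symbol in each conjugacy class of symbols, and one Jordan matrix in
each conjugacy class of complex matrices. A {\em type} is a formal module
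\[
V=\bigoplus_g E_{p(g)}(g,Z_g),
\]
where $g$ runs over finitely many of the chosen symbols and $Z_g$ is a chosen
Jordan matrix, acting on a space $W_g$, whose eigenvalues satisfy
$0\le\re z<1/p(g)$. Its dimension is $\sum_g p(g)\dim W_g$. Let
$G_V\subset\prod_g\GL(W_g)$ be the centralizer of the $Z_g$. We call $V$
{\em multiplicity free} if every $Z_g$ has simple eigenvalues.

\begin{lemma}\label{lem-type}
\begin{enumerate}[$($a$)$]
\item Every homomorphism between types $V$ and $V'$ is induced by constant maps
$W_g\to W'_g$ which intertwine $Z_g$ and $Z'_g$. In particular,
$\mathrm{Aut}(V)=G_V$.
\item Every formal module is isomorphic to exactly one type.
\item For each $F\in\End_\K(V)$ of degree $<-1$, there is a unique
$X\in\End_\K(V)$ of negative degree with $xXx^{-1}-X=F$. It satisfies
$\deg X\le\deg F+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be divisible by all $p(g)$ involved. For $p\mid P$, we have
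$\K_P\otimes_\K\K_p\cong\prod_\iota\K_P$, where $\iota$ runs over the
$\K$-embeddings of $\K_p$. This isomorphism respects $\sigma$. It also respects
degrees, since it sends the elements $\h^{-j/p}\otimes\h^{j/p}$, $0\le j<p$, to
a basis of constant vectors. Thus
$\K_P\otimes V=\bigoplus_{g,\iota}E_P(\iota g,Z_g)$, with pairwise different
symbols $\iota g$. The space of $\K_P$-linear maps from $\K_P\otimes V$ to
$\K_P\otimes V'$, with the operator $X\mapsto xXx^{-1}$, is then the direct sum
of the modules $E_P(\iota'g'/\iota g,Y)$, where
$Y(\varphi)=Z'_{g'}\varphi-\varphi Z_g$. Again the degrees match.

Lemma~\ref{lem-block} now gives (c) over $\K_P$. By uniqueness, $X$ is Galois
invariant and hence defined over $\K$.

By Lemma~\ref{lem-block}(a), a homomorphism only connects summands with equal
symbols $\iota g$. So it preserves the label $g$, and its $g$-component is
$\K_{p(g)}$-linear, that is, an invariant vector of $E_{p(g)}(1,Y)$. The
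eigenvalues of $Y$ have real parts of absolute value less than $1/p(g)$, so
Lemma~\ref{lem-block}(b) gives (a).

For (b), note that $E_P(g,Z)$, viewed over $\K$, is isomorphic to the direct
sum of the modules $E_{p(g)}(g,Z+j/P)$ with $0\le j<P/p(g)$. Conjugating $g$,
or shifting an eigenvalue by $1/p(g)$, does not change the isomorphism class of
such a module. A formal module $V_0$ is a direct summand of $\K_P\otimes V_0$,
so, by the Turrittin--Praagman theorem, it is a direct summand of a type.
By (a), a direct summand of a type is isomorphic to a type, and isomorphic
types are equal.
\end{proof}

So every $R$-module $M$ has a type $V$, and $M$ embeds into $V$. By (a),
injective homomorphisms of types preserve degrees. Hence $M$ carries a
canonical degree function, which restricts to that of any submodule.

\subsection{Normal matrices}\label{s2.4}

Let $V$ be a type of dimension $n$. A {\em monomial} is a vector $\h^\alpha\xi$,
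where $\xi$ is a standard basis vector of some $W_g$ and
$\alpha\in\frac1{p(g)}\Z$. Order the monomials by degree, breaking ties by a
fixed total order on the vectors $\xi$. Multiplication by $\h$ preserves this
order, and $\h^\Z$ has $n$ orbits on the set of monomials. A {\em frame} is a
system $\mu=(\mu_1<\dots<\mu_n)$ of representatives of these orbits. It is a
$\K$-basis of $V$. Put $d_i=\deg\mu_i$ and let $J=J_\mu$ be the matrix of $x$
in this basis, given by \eqref{eq-E}.

Let $\kappa_{ij}$ be the least positive integer $k$ with $\h^{-k}\mu_i<\mu_j$.
Since $\kappa_{ik}\le\kappa_{ij}+\kappa_{jk}$, the set
\[
\U_\mu=\{1+X\,:\,X_{ij}\in\K,\ \deg X_{ij}\le-\kappa_{ij}\}
\]
is a group. An {\em echelon basis} with frame $\mu$ is a basis
$\gamma=\mu\Gamma$ with $\Gamma\in\U_\mu$. In other words, $\gamma_j$ is
$\mu_j$ plus a series in smaller monomials, none of which has the form
$\h^k\mu_i$ with $k\ge0$. The matrix of $x$ in this basis is
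$A_\gamma=\Gamma^{-1}J\sigma(\Gamma)$. We call a basis $(v_i)$ {\em orthogonal}
if $\deg\sum f_iv_i=\max(\deg f_i+\deg v_i)$ for all $f_i\in\K$. Echelon bases
are orthogonal, because the $f_i\gamma_i$ have different leading monomials.

\begin{lemma}\label{lem-ech}
The $\C[\h]$-span $L$ of any $\K$-basis of $V$ has exactly one echelon basis.
\end{lemma}

\begin{proof}
The degree of a vector differs by a bounded amount from the largest degree of
its coordinates in the given basis. Hence the degrees of non-zero elements of
$L$ are bounded below, and every vector of $V$ is congruent modulo $L$ to one
of degree at most some constant. So the set of leading monomials of $L$ is
bounded below and contains all large monomials. It is stable under $\h$, and
therefore equals $\{\h^k\mu_i:k\ge0\}$ for a unique frame $\mu$.
Only finitely many members of this set lie below a given one. Thus Gaussian
elimination produces $\gamma_j\in L$ of the required shape and shows that they
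span $L$. Any echelon basis of $L$ has frame $\mu$. The difference of two
choices of $\gamma_j$ is an element of $L$ which involves no monomial from our
set, so it is zero.
\end{proof}

Put $\ell=d_n-d_1$ and let $\nu$ be the least integer greater than
$\deg J+\deg J^{-1}+2\ell+1$. A strip matrix $A$ is {\em normal with frame
$\mu$} if
\begin{equation}\label{eq-normal}
A=\Gamma^{-1}J\sigma(\Gamma)+O(\h^{\deg J-\nu})
\end{equation}
for some $\Gamma\in\U_\mu$ whose entries are polynomials in $\h^{-1}$ of degree
less than $\nu$.

All normal matrices can therefore be written down as follows. Choose the
finitely many coefficients of $\Gamma$ and a polynomial $q$ with roots in
$\Omega$ and $\deg q\ge\nu-\deg J$. Then \eqref{eq-normal} dictates the top
$\nu$ coefficients of the polynomial matrix $qA$. The other coefficients are
arbitrary, as long as the roots of $\det(qA)$ lie in $\Omega$.

\begin{lemma}\label{lem-fin}
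A matrix $A$ over $\K$ satisfies \eqref{eq-normal} for some such $\Gamma$ if
and only if $A=A_{\gamma}$ for an echelon basis $\gamma$ with frame $\mu$.
\end{lemma}

\begin{proof}
If $A=A_{\mu\Gamma}$, discarding the part $O(\h^{-\nu})$ of $\Gamma$ gives
\eqref{eq-normal}.

Conversely, assume \eqref{eq-normal} and put $\gamma=\mu\Gamma$. Then
$A=(1+E)A_\gamma$ with $\deg E<-2\ell-1$. The operator $F$ with matrix $E$ in
the basis $\gamma$ has degree $<-\ell-1$, and $A$ is the matrix of $(1+F)x$.
Consider the equation
\[
xXx^{-1}-X=(1+X)F.
\]
Start with $X=0$ on the right, solve by Lemma~\ref{lem-type}(c), and repeat.
Each step lowers the degree of the correction by at least $-\deg F-1>0$, so the
process converges to a solution with $\deg X<-\ell$. Now
$x(1+X)=(1+X)(1+F)x$, so $x$ has matrix $A$ in the basis
$((1+X)\gamma_j)_j$. This is an echelon basis with frame $\mu$, as
$\deg X\gamma_j<d_j-\ell\le d_1$.
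\end{proof}

A {\em normal form} of type $V$ is an echelon basis $\gamma$ for which
$A_\gamma$ is a strip matrix. By Lemma~\ref{lem-fin}, the $A_\gamma$ are
exactly the normal matrices. A normal form is determined by $A_\gamma$ and the
finitely many terms of $\gamma$ of degree at least $d_1$. Indeed, two normal
forms sharing these data differ by $\varphi\in G_V$ with $\deg(\varphi-1)<0$,
which forces $\varphi=1$. The group $G_V$ acts on normal forms: $\varphi$ sends
$\gamma$ to the echelon basis of the $\C[\h]$-span of $\varphi(\gamma)$.

\begin{lemma}[Fuchs relation]\label{lem-fuchs}
If $A$ is normal, then
$d_1+\dots+d_n=\frac12\sum_\lambda\ord_\lambda(\det A)\re\lambda$.
\end{lemma}

\begin{proof}
For $f=c\,\h^s\exp(\sum_{\alpha>0}c_\alpha\h^{-\alpha})$, put
$\varepsilon(f)=-c_1/2$. This is a homomorphism which vanishes on symbols and
on series $1+O(\h^{-2})$. Also $\varepsilon(\h-\lambda)=\lambda/2$ and
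$\varepsilon((1-2/\h)^z)=z$. As $\det\Gamma=1+O(\h^{-1})$, we get
$\varepsilon(\det A)=\varepsilon(\det J)$. By \eqref{eq-E}, after reordering,
$J$ is block triangular with one block for each $\xi$. The determinant of this
block is the norm of $g$, which is a symbol, times the product of the
$(1-2/\h)^{\alpha+z}$ over the $\h^\alpha\xi$ in the frame. So
$\varepsilon(\det J)$ is the sum of the exponents of the $\mu_i$. Now take real
parts.
\end{proof}

\subsection{The classification}

For a strip matrix $A$, let $m_-(\lambda)$ be the least order at $\lambda$ of
an entry of $A$, and let $-m_+(\lambda)$ be the same number for $A^{-1}$. Both
vanish outside a finite subset of $\Omega$. Put
\begin{equation}\label{eq-B}
B(A)=\frac12\sum_\lambda
\max\big(m_-(\lambda)\re\lambda,\ m_+(\lambda)\re\lambda\big).
\end{equation}

\begin{theorem}\label{thm-main}
\begin{enumerate}[$($a$)$]
\item The map $\gamma\mapsto M(A_\gamma)$ induces a bijection from the
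$G_V$-orbits of normal forms of type $V$ to the isomorphism classes of
$R$-modules of type $V$. In particular, every non-zero $R$-module is given by a
normal matrix.
\item For normal $A$ and $A'$, we have $M(A)\cong M(A')$ if and only if they
have the same type and the same numbers $d_i$, and $A'=T^{-1}A\sigma(T)$ for
some $T\in\GL_n(\C[\h])$ with $\deg T_{ij}\le d_j-d_i$. If the type is
multiplicity free, then the frames coincide and $T$ is constant and diagonal.
\item For normal $A$, the module $M(A)$ is simple if and only if
$\det(v,xv,\dots,x^{n-1}v)$ is non-zero for all non-zero $v\in\C[\h]^n$ with
$\deg v_i\le B(A)-d_i$ for all $i$.
\end{enumerate}
\end{theorem}

\begin{proof}
Embed a module $M$ of type $V$ into $V$. By Lemmas~\ref{lem-strip} and
\ref{lem-ech}, its strip lattice has an echelon basis $\gamma$. This is a
normal form and $M\cong M(A_\gamma)$. Conversely, for any normal form $\gamma$,
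the $\Bbbk$-span of $\gamma$ is an $R$-module of type $V$ whose strip lattice
is the $\C[\h]$-span of $\gamma$. An isomorphism between two such modules
matches the strip lattices, by their uniqueness, and extends to an automorphism
of $V$. Together with Lemmas~\ref{lem-type}(a) and \ref{lem-ech}, this proves
(a).

In (b), the ``if'' part is clear. Let $A=A_\gamma$ and $A'=A_{\gamma'}$ give
isomorphic modules. Their types agree, and some $\varphi\in G_V$ carries
$\gamma'$ to an orthogonal basis $\gamma T$ of the $\C[\h]$-span $L$ of
$\gamma$. The dimensions of the spaces $\{v\in L:\deg v\le t\}$ determine the
degrees of an orthogonal basis, so $d'_i=d_i$. Orthogonality of $\gamma$ gives
the bounds on $T$. In the multiplicity free case, $\varphi$ multiplies each
monomial by a scalar. So the vectors $\varphi(\gamma'_j)$ form an echelon basis
up to scalars, and this basis is $\gamma$ by Lemma~\ref{lem-ech}.

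For (c), note that the determinant vanishes exactly when $v$ lies in a proper
submodule. So it is enough to show that every submodule $M'$ of dimension $k>0$
contains a non-zero $v\in L=\C[\h]^n$ of degree at most $B(A)$. We have
\[
(\h-\lambda)^{m_+(\lambda)}L_\lambda\subset(xL)_\lambda\subset
(\h-\lambda)^{m_-(\lambda)}L_\lambda .
\]
Intersecting with $M'$ gives the same inclusions for its strip lattice
$L\cap M'$. Thus a normal matrix $A'$ of $M'$ satisfies
\begin{equation}\label{eq-sub}
k\,m_-(\lambda)\le\ord_\lambda\det A'\le k\,m_+(\lambda).
\end{equation}
By Lemma~\ref{lem-fuchs}, the degrees of the $k$ vectors of an echelon basis of
$L\cap M'$ add up to at most $kB(A)$. The first of these vectors will do.
\end{proof}

\begin{example}\label{ex-graded}
A module of dimension $n$ graded by $\Z/n\Z$ is isomorphic to its twist by
$x\mapsto\epsilon x$, for any $\epsilon$ with $\epsilon^n=1$. Hence the $n$
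symbols $\iota g$, counted with multiplicities $\dim W_g$, are permuted by
multiplication by these $\epsilon$, and so are pairwise different. Thus all
modules considered in \cite{GKM,MX} have multiplicity free type.
\end{example}

\begin{example}\label{ex-wild}
Let $\lambda_0=\omega+1$ and
$A=1+X(\h-\lambda_0)^{-2}+Y(\h-\lambda_0)^{-3}$. Here $X,Y$ are complex
$n\times n$ matrices, small enough for all zeros of $\det A$ to lie within
$\frac1{2n}$ of $\lambda_0$. Any pair qualifies after rescaling. Then $A$ is
normal, with $J=1$, $d_i=0$ and $\nu=2$. By Theorem~\ref{thm-main}(b), two such
modules are isomorphic exactly when the pairs $(X,Y)$ are conjugate.

Let $A'$ be a normal matrix of a non-zero submodule. Its degrees $d'_i$ are
non-negative integers and $\deg\det A'=0$. By \eqref{eq-sub}, $\det A'$ is a
product of at most $3n$ factors $(\h-\lambda)/(\h-\lambda_0)$ with
$|\lambda-\lambda_0|\le\frac1{2n}$. Lemma~\ref{lem-fuchs} gives $\sum d'_i<1$,
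so the submodule is spanned by constant vectors. Hence $M(A)$ is simple if and
only if $X$ and $Y$ have no common invariant subspace other than $0$ and
$\C^n$.
\end{example}

\subsection{Representatives of the similarity classes}

For simple modules, the action of $G_V$ can be eliminated. Order $\C$
lexicographically, by real and then imaginary part. Let $M$ be simple of
dimension $n$, with strip lattice $L$, and put $S=\{v\in L:\deg v\le d_1\}$.
This is the $\C$-span of those $\gamma_i$ for which $d_i=d_1$, so
$\Bbbk S=\Bbbk\otimes S$. While $\dim S>1$, we shrink $S$ as follows.

Let $k$ be minimal such that the sum $\Bbbk S+\Bbbk xS+\dots+\Bbbk x^kS$ is not
direct, and let $N\ne0$ be the $\Bbbk$-space of all $v\in\Bbbk S$ with
$x^kv\in\sum_{i<k}\Bbbk x^iS$.
\begin{itemize}
\item If $N\ne\Bbbk S$, replace $S$ by the space of values at $\h=\infty$ of
those elements of $N\subset\Bbbk\otimes S$ which are regular there. This space
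has dimension $\dim_\Bbbk N$.
\item If $N=\Bbbk S$, expansion at infinity gives unique
$P_{ij}\in\End_\C(S)$ such that $x^kv=\sum_{i<k}\sum_j\h^jx^iP_{ij}v$ for
$v\in S$. If all $P_{ij}$ were scalar, a non-zero $v\in S$ would generate a
submodule of dimension $k<k\dim S\le n$. So take the least $i$, and then the
largest $j$, for which $P_{ij}$ is not scalar. Replace $S$ by the eigenspace of
$P_{ij}$ for its least eigenvalue.
\end{itemize}
After at most $n-1$ steps we reach a line $\C v$. Let $P_M$ be the unique monic
polynomial in $x$ of degree $n$ which annihilates $v$.

\begin{corollary}\label{cor-can}
Every similarity class of irreducible elements of $R$ contains exactly one
element of the form $P_M$.
\end{corollary}

\begin{proof}
We have $M\cong R/RP_M$. The lattice, the degree function and each of the steps
above are preserved by isomorphisms. So $P_M$ depends only on the isomorphism
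class of $M$.
\end{proof}

\subsection{Special case: diagonal frames}

Here the matrix $\Gamma$ can be removed from the definition of normality. Write
$f\approx f'$ if $f/f'=1+O(\h^{-2})$. Suppose that $V$ is multiplicity free and
all $p(g)=1$. A frame is then the same as a set of $n$ triples
$(c_i,s_i,z_i)\in\C^\times\times\Z\times\C$, pairwise different modulo integer
shifts of $z_i$. We have $d_i=\re z_i$ and $J=\diag(j_1,\dots,j_n)$, where
$j_i=c_i\h^{s_i}(1-2/\h)^{z_i}$. We call such frames {\em diagonal}. Put
$s=\max s_i$. Put $\eta=1$ if $n=2$ and $(c_1,s_1)=(c_2,s_2)$, and $\eta=0$
otherwise.

\begin{proposition}\label{prop-diag}
Let $\mu$ be a diagonal frame. Assume that either $n=2$, or all $s_i$ are equal
and the $c_i$ are pairwise different. A strip matrix $A=(a_{ik})$ is normal
with frame $\mu$ if and only if
\begin{equation}\label{eq-diag}
\det A\approx j_1\cdots j_n,\quad
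a_{ii}\approx j_i\ \text{ if }s_i=s,\quad
\deg a_{ik}\le s-\eta-\kappa_{ik}\ \text{ if }i\ne k.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem-fin} for $n=1$, the quotients $\sigma(f)/f$ with
$f=1+O(\h^{-1})$ are exactly the series $\approx1$. Factor the diagonal out of
$\Gamma$. We see that $A$ is normal if and only if
\begin{equation}\label{eq-X}
(1+X)A=J'(1+\sigma(X))
\end{equation}
for some $1+X\in\U_\mu$ with all $X_{ii}=0$ and some diagonal $J'$ with
$J'_{ii}\approx j_i$.

If \eqref{eq-X} holds, then $A=J'+(1+X)^{-1}(J'\sigma(X)-XJ')$. The last
bracket has zero diagonal, and its $(i,k)$-entry has degree at most
$s-\eta-\kappa_{ik}$. This gives the conditions on the entries of $A$. The
condition on $\det A$ follows directly from \eqref{eq-X}.

Conversely, assume \eqref{eq-diag}. Equation \eqref{eq-X} says that
$J'_{ii}=a_{ii}+\sum_{l\ne i}X_{il}a_{li}$ and, for $i\ne k$,
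\[
X_{ik}a_{kk}-a_{ii}\sigma(X_{ik})=-a_{ik}-\sum_{l\ne i,k}X_{il}a_{lk}
+\sigma(X_{ik})\sum_{l\ne i}X_{il}a_{li}.
\]
The left hand side is a bijective function of $X_{ik}\in\K$ which adds exactly
$s-\eta$ to degrees. For $\eta=0$, this holds because $a_{ii}$ and $a_{kk}$ have
degree at most $s$ and different coefficients at $\h^s$; if $s_i<s$, the
determinant condition gives $\deg a_{ii}<s$. For $\eta=1$, the image of $\h^t$
begins with $2c_1(z_i+t-z_k)\h^{s+t-1}\ne0$.
For $1+X\in\U_\mu$, the right hand side has degree at most
$s-\eta-\kappa_{ik}$, and changing $X$ by $O(\h^t)$ changes it by
$O(\h^{t+s-\eta-1})$. Hence iteration gives a solution with $1+X\in\U_\mu$. If
$s_i=s$, then $J'_{ii}=a_{ii}+O(\h^{s-2})\approx j_i$. For the remaining index,
if there is one, take determinants in \eqref{eq-X}.
\end{proof}

\subsection{Simple modules of dimension two}

Consider the strip matrices $A=(a_{ik})\in\GL_2(\Bbbk)$ in which $a_{21}$ is
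non-zero with leading coefficient $1$, and which belong to one of the following
families.
\begin{enumerate}[(I)]
\item $A$ satisfies \eqref{eq-diag} for some diagonal frame.
\item We have $\deg(a_{11}-a_{22})<\deg a_{21}<\deg a_{12}$, the number
$\deg a_{12}+\deg a_{21}$ is odd, and
$2\deg a_{11}\le\deg a_{12}+\deg a_{21}+1$.
\item For some integers $k\ge0$ and $s$, and some $c\in\C^\times$,
\begin{equation}\label{eq-III}
\diag(1,\h^k)\,A\,\diag(1,(\h-2)^{-k})=c\,\h^s\big(1+C\h^{-1}+O(\h^{-2})\big),
\end{equation}
where the constant matrix $C$ has a double eigenvalue. The coefficients of
$1,\h,\dots,\h^k$ in the expansion of $a_{11}/a_{21}$ at infinity vanish. If
$k=0$, the first non-scalar coefficient in the expansion of $A$ is upper
triangular, with weakly increasing diagonal.
\end{enumerate}
In case (III), put $c_1=c_2=c$, $d_1=-\frac14\re\mathrm{tr}\,C$ and
$d_2=d_1+k$.

\begin{theorem}\label{thm-two}
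Every simple $R$-module of dimension two is isomorphic to $M(A)$ for exactly
one $A$ in this list. In case {\em(II)}, $M(A)$ is always simple. In cases
{\em(I)} and {\em(III)}, it is simple if and only if none of the finitely many
linear systems
\[
A\sigma(v)=c_l\prod_\lambda(\h-\lambda)^{\zeta(\lambda)}\,v,\qquad
v\in\C[\h]^2,\quad
\deg v_i\le\frac12\sum_\lambda\zeta(\lambda)\re\lambda-d_i,
\]
has a non-zero solution. Here $l\in\{1,2\}$ and $\zeta$ is an integer valued
function with $m_-\le\zeta\le m_+$.
\end{theorem}

\begin{proof}
There are three kinds of types of dimension two: those with diagonal frames,
those with $p(g)=2$, and those with one $Z_g$ having a double eigenvalue. We
show that they correspond to (I), (II) and (III). Simplicity implies
$a_{21}\ne0$ in every basis. Case (I) now follows from
Proposition~\ref{prop-diag} and Theorem~\ref{thm-main}(b), since the condition
on $a_{21}$ fixes the diagonal conjugation.

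In the other cases, we use orthogonal bases $v_1,v_2$ of the strip lattice with
$k=\deg v_2-\deg v_1\ge0$. They exist by Lemma~\ref{lem-ech}, and $k=d_2-d_1$.
If $k=0$, such a basis is unique up to $\GL_2(\C)$. If $k>0$, it is unique up
to rescaling and the substitutions $v_2\mapsto v_2+fv_1$ with $f\in\C[\h]$ and
$\deg f\le k$. Such a substitution fixes $a_{21}$, subtracts $fa_{21}$ from
$a_{11}$ and adds $\sigma(f)a_{21}$ to $a_{22}$. The effect of rescaling on $A$
is fixed by the leading coefficient of $a_{21}$.

{\em Case} (II). By Lemma~\ref{lem-block}(b), applied to logarithms, any
$g\in\K_2^\times$ is the product of a symbol, a power of $1-2/\h$, and some
$\sigma(f)/f$ with $\deg f=0$. Hence the formal modules in question are the
spaces $\K_2$ with $x=g\sigma$, where $g=g_0+g_1$, $g_0\in\K$,
$g_1\in\h^{1/2}\K$ and $\deg g_0\le\delta+\frac12$ for $\delta=\deg g_1$. They
are simple, and their degree function is the usual one up to a constant. We may
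take $v_1=1$ and $v_2=\phi$, where $\deg\phi=k\in\frac12+\Z$. Then
$xv_1-g_0v_1$ has degree $\delta$ and $xv_2-g_0v_2$ has degree $\delta+k$.
As $\delta\in\frac12+\Z$, orthogonality gives
\begin{equation}\label{eq-II}
\deg a_{21}=\delta-k,\ \ \deg a_{12}=\delta+k,\ \
\deg(a_{11}-a_{22})<\delta,\ \ \deg a_{11}\le\delta+\tfrac12.
\end{equation}
Conversely, assume \eqref{eq-II} with $\delta,k\in\frac12+\Z$ and $k>0$.
Consider the equation
\[
a_{21}\phi\,\sigma(\phi)+(a_{11}-a_{22})\phi+a_{11}(\sigma(\phi)-\phi)=a_{12}.
\]
The second and third terms have degree less than $\delta+\deg\phi$. So we can
solve for $\phi\in\K_2$ term by term, starting from the leading term of
$\sqrt{a_{12}/a_{21}}$. Then $v_1\mapsto1$, $v_2\mapsto\phi$ identifies
$\K\otimes M(A)$ with the module above for $g=a_{11}+a_{21}\phi$, and the basis
is orthogonal. Finally, $f\mapsto f+\sigma(f)$ is bijective on polynomials of
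degree less than $k$. So exactly one substitution achieves
$\deg(a_{11}-a_{22})<\deg a_{21}$, which turns \eqref{eq-II} into (II).

{\em Case} (III). Now $k\in\Z$, and the left hand side of \eqref{eq-III} is the
matrix of $x$ in the basis $v_1,\h^{-k}v_2$. This basis is orthogonal with
equal degrees. So it differs from a frame $\h^\alpha\xi_1,\h^\alpha\xi_2$ by an
element of $\GL_2(\C[[\h^{-1}]])$, and \eqref{eq-III} holds with $C$ conjugate
to $-2(\alpha+Z_g)$. Conversely, assume \eqref{eq-III}. Lemma~\ref{lem-fin},
with $\ell=0$ and $\nu=2$, shows that $v_1,\h^{-k}v_2$ is a constant transform
of an echelon basis with such a frame. Hence $v_1,v_2$ is orthogonal, of
degrees $d_1,d_2$. For $k=0$, the last condition in (III) fixes the line
$\C v_1$ and leaves the same freedom as for $k>0$. Exactly one substitution
kills the required coefficients of $a_{11}/a_{21}$.

It remains to discuss simplicity. A non-zero solution $v$ spans a submodule of
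dimension one. Conversely, let $v$ generate the strip lattice of such a
submodule, so that $xv=\beta v$. By Lemma~\ref{lem-type}(a), the leading
coefficient of $\beta$ is $c_1$ or $c_2$. The orders $\zeta(\lambda)$ of
$\beta$ are bounded by \eqref{eq-sub}, and Lemma~\ref{lem-fuchs} gives the
degree of $v$.
\end{proof}

\section{Applications to $\slt$}\label{s3}

\subsection{Passing to a subalgebra}

Let $u\in\C[\h]$ be any non-zero polynomial whose roots have real part less
than $\omega$. Let $U$ be the subalgebra of $R$ generated by $\h$, $x$ and
$y=ux^{-1}$. For $u=\frac14(\vartheta-(\h+1)^2)$, the assignment
$\mathtt{e}\mapsto x$, $\mathtt{f}\mapsto y$ identifies $U$ with the quotient
of $U(\slt)$ in which the Casimir element equals $\vartheta$, see
\cite[Chapter~6]{Ma}. For a strip matrix $A$, put $L=\C[\h]^n$ and
$S(A)=UL\subset M(A)$.

\begin{lemma}\label{lem-least}
Every $U$-submodule $S'$ which spans $M(A)$ over $\Bbbk$ contains $S(A)$.
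\end{lemma}

\begin{proof}
We have $qL\subset S'$ for some non-zero polynomial $q$, so
$L_\lambda\subset S'_\lambda$ for almost all $\lambda$. Let $\lambda$ be
arbitrary and $k$ large. If $\re\lambda<\omega$, then \eqref{eq-strip} gives
$L_\lambda=x^kL_{\lambda-2k}\subset S'_\lambda$. If $\re\lambda\ge\omega$, then
$y^k=u\,\sigma^{-1}(u)\cdots\sigma^{1-k}(u)\,x^{-k}$, and the polynomial factor
does not vanish at $\lambda$. So $L_\lambda=y^kL_{\lambda+2k}\subset S'_\lambda$.
Hence $L\subset S'$.
\end{proof}

We recover Block's correspondence in the following form. Together with
Theorem~\ref{thm-main}, it proves Theorem~A.

\begin{corollary}\label{cor-sl2}
For strip matrices $A$, the assignment $M(A)\mapsto S(A)$ is a bijection from
the isomorphism classes of simple $R$-modules to those of simple
$\C[\h]$-torsion free $U$-modules. Its inverse is $\Bbbk\otimes_{\C[\h]}-$.
\end{corollary}

\begin{proof}
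The algebra $R$ is the localization of $U$ at the non-zero polynomials in $\h$.
If $M(A)$ is simple, every non-zero $U$-submodule spans it, so $S(A)$ is its
unique simple $U$-submodule by Lemma~\ref{lem-least}. A simple torsion free
$U$-module embeds into its localization, which is a simple $R$-module and has
the form $M(A)$ by Lemma~\ref{lem-strip}.
\end{proof}

\subsection{Explicit bases}

Choose a basis $w_1,\dots,w_n$ of $L$ and coprime monic polynomials $a_i,b_i$
such that the $\frac{a_i}{b_i}w_i$ form a basis of $xL$. All roots of $a_i$ and
$b_i$ lie in $\Omega$. Put $u_k=x^ky^k=\sigma(u)\cdots\sigma^k(u)$ and
$a_{i,k}=a_i/\gcd(a_i,u_k)$.

\begin{theorem}\label{thm-basis}
For any strip matrix $A$, the following vectors, where $1\le i\le n$, form a
$\C$-basis of $S(A)$:
\begin{enumerate}[$($a$)$]
\item $\h^jw_i$, for $j\ge0$;
\item $x^k\frac{\h^j}{b_i}w_i$, for $k\ge0$ and $0\le j<\deg b_i$;
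\item $y^k\h^jw_i$, for $k\ge1$ and $0\le j<\deg a_{i,k}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $P_k=L+xL+\dots+x^kL$ and $Q_k=L+yL+\dots+y^kL$, and let $P$ and $Q$ be the
unions of these two chains. Since $xy,yx\in\C[\h]$, we have $S(A)=P+Q$. By
\eqref{eq-strip}, $P_\lambda=L_\lambda$ if $\re\lambda<\omega$, and
$Q_\lambda=L_\lambda$ if $\re\lambda\ge\omega$. So $S(A)/L=P/L\oplus Q/L$, and
it is enough to find bases of the quotients $P_{k+1}/P_k$ and $Q_k/Q_{k-1}$.

The operator $x^k$ induces a surjection $P_1/L\to P_{k+1}/P_k$. Suppose that
$v\in P_1$ and $x^kv\in P_k$. For $\lambda\in\Omega$, Formula~\eqref{eq-strip}
gives $(P_k)_{\lambda+2k}=x^kL_\lambda$, so $v\in L_\lambda$. Outside $\Omega$,
the lattices $P_1$ and $L$ agree. Hence $v\in L$, and the surjection is
bijective. Since $P_1=\bigoplus_i\C[\h]b_i^{-1}w_i$, this accounts for (b).

The operator $y^k$ induces a surjection $L\to Q_k/Q_{k-1}$. A vector $v\in L$
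is in its kernel if and only if $y^kv\in(Q_{k-1})_{\lambda-2k}$ for all
$\lambda$. For $\lambda\notin\Omega$, this is automatic, because
$yv\in L_{\lambda-2}$. For $\lambda\in\Omega$, Formula~\eqref{eq-strip} gives
\[
(Q_{k-1})_{\lambda-2k}=\sum_{j<k}y^jL_{\lambda-2k+2j}
=L_{\lambda-2k}=x^{-k}(xL)_\lambda,
\]
so the condition reads $u_kv\in(xL)_\lambda$. For $v=\sum f_iw_i$, these
conditions say that $a_i$ divides $u_kf_i$ for all $i$. The kernel is therefore
$\bigoplus_i\C[\h]a_{i,k}w_i$, which accounts for (c).
\end{proof}

Let $\bar u$ be the monic polynomial obtained from $u$ by moving each root into
$\Omega$ by a multiple of $2$.

\begin{corollary}\label{cor-free}
The module $S(A)$ is free over $\C[\h]$ if and only if both $A$ and
$\bar uA^{-1}$ have polynomial entries.
\end{corollary}

\begin{proof}
A torsion free module of finite rank is free exactly when it is finitely
generated. For $S(A)$, this means that the families (b) and (c) are finite.
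Equivalently, all $b_i=1$ and all $a_i$ divide $\bar u$, that is,
$\bar uL\subset xL\subset L$.
\end{proof}

\begin{example}
Take $\vartheta=0$ and $\omega=0$, so that $\bar u=(\h-1)^2$. The matrices
\[
A_t=\begin{pmatrix}\h+t&(t+1)(2\h+t-1)\\1&\h+t\end{pmatrix}\quad(t\ne-1),
\qquad A'=\begin{pmatrix}1&\h+1\\1&1\end{pmatrix}
\]
have determinants $(\h-1)^2$ and $-\h$ and belong to family (II). So they give
pairwise non-isomorphic simple modules. None of them is $\Z/2\Z$-gradable,
since twisting by $x\mapsto-x$ leads to the member of (II) with the opposite
diagonal. We have $S(A_t)=\C[\h]^2$. A basis of $S(A')$ is obtained by adding
to a basis of $\C[\h]^2$ the vectors $\mathtt{f}^k(1,0)^{\mathsf T}$, $k\ge1$.
\end{example}

\section{Applications to the first Weyl algebra}\label{s4}

Let $\mathbf{A}_1$ be generated by $\mathtt{p}$ and $\mathtt{q}$ with
$\mathtt{p}\mathtt{q}-\mathtt{q}\mathtt{p}=1$. As in \cite{MX}, the assignment
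$\mathtt{p}\mapsto x$, $\mathtt{q}\mapsto-\frac{\h}{2}x^{-1}$ identifies
$\mathbf{A}_1$ with the algebra $U$ for $u=-\h/2$. Take $\omega=1$. By
Corollary~\ref{cor-sl2}, Theorems~\ref{thm-main} and \ref{thm-two} classify the
simple $\mathbf{A}_1$-modules which are torsion free over
$\C[\mathtt{q}\mathtt{p}]$, and Theorem~\ref{thm-basis} gives their bases. Here
$a_{i,k}$ does not depend on $k$: it equals $a_i/(\h-2)$ if $a_i(2)=0$, and
$a_i$ otherwise. The module $S(A)$ is free over $\C[\mathtt{q}\mathtt{p}]$ if
and only if $A$ and $(\h-2)A^{-1}$ are polynomial.

\end{document}
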